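\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,mathrsfs,stmaryrd,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=magenta]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\FEP}{\textsc{fep}}
\newcommand{\gen}{\mathscr{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\title{A short proof of cutoff for the SSEP with traps,\\ with a diffusive window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erignoux and Massouli\'e proved that the \emph{transience time} of the SSEP with traps on a ring of $K$ sites has a cutoff at time $\frac{1}{\pi^2}K^2\log K$, with a window $\mathcal O(K^2\log\log K)$. We give a short and self-contained proof of this theorem. We pair particles with units of trap depth, and measure the length of a pair by the survival probability of a single random walk. Because this probability satisfies the triangle inequality, the total length is a supermartingale. The argument yields the conjectured window $\mathcal O(K^2)$. It also gives the cutoff for the \emph{mixing time}, and for the transience time of the Facilitated Exclusion Process (FEP), both with a diffusive window.
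\end{abstract}

\section*{Introduction}

The SSEP with traps (SWT) is a symmetric simple exclusion process in which some sites absorb a prescribed number of particles, and then become ordinary sites. It was introduced by Erignoux and Massouli\'e \cite{EM} to study the Facilitated Exclusion Process (FEP), a kinetically constrained lattice gas with a frozen and an active phase \cite{BESS,AC}. The SWT has since been used to analyse the mixing time of the FEP \cite{Mas} and its freezing time from random initial states \cite{BEKL}.

\medskip

The SWT is called transient as long as it contains both a particle and a trap. The main theorem of \cite{EM} states that, from the worst initial state on a ring of $K$ sites, transience ends abruptly at time $K^2\log K/\pi^2$. The hard part is the upper bound, because the position of the last trap is random and depends on the trajectories of the particles. The proof in \cite{EM}, which is the only one we know of, cuts the ring into about $\log K$ arcs. For each arc, it unrolls the ring and builds three auxiliary processes. Each of them is compared with a SSEP in contact with reservoirs, to which estimates of Tran \cite{Tran} are applied. The resulting window is $\mathcal O(K^2\log\log K)$. A window $\mathcal O(K^2)$ is conjectured in \cite[Remark 1]{EM}, and the question is raised again in \cite{Mas}.

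\medskip

In this article, we avoid locating the last trap. Each particle is assigned in advance a place in some trap. If it falls into a place assigned to another particle, the latter inherits the place that was left unused. For any distance on the ring, such an exchange cannot increase the total distance between the particles and their places. We use the distance
\[
u_t(x-y)=\mathbb P\big(\text{a random walk started from $x$ has not visited $y$ by time $t$}\big),
\]
where $t$ is the time that remains. This choice makes the total distance a supermartingale, whose final value is the number of pairs that are left. The upper bound is thereby reduced to the survival probability of one walk. The lower bound comes from a second supermartingale, which is an explicit product. The only tools are Dynkin's formula and the spectrum of the discrete Laplacian on a segment.

\medskip

Several ingredients come from earlier work. Summing a distance over pairs and using the triangle inequality is in the spirit of the path coupling of Bubley and Dyer \cite{BD}. Concave functions of the position are familiar weights in such arguments, see Wilson \cite{Wil}, and \cite[Section 2.1]{NW} for the cycle. Matchings also appear in the study by Haslegrave and Keevash \cite{HK} of two-type annihilation on expanders. The computation in our lower bound is the one behind Liggett's comparison between exclusion and independent particles \cite[Chapter VIII, Proposition 1.7]{Lig}. From \cite{EM} we take the labelled construction of the SWT, the use of a single deep trap for the lower bound, the rule for sharing clocks in Section \ref{sec:mix}, and the transfer to the FEP in Section \ref{sec:proofFEP}. What we need of these is proved below. To our knowledge, the pairing argument with the distances $u_t$ is new, and so is the diffusive window.

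\medskip

Sections \ref{sec:swt} and \ref{sec:fep} define the two models and state the results. Section \ref{sec:main} contains the whole proof of the main result, Theorem \ref{thm:main}. Sections \ref{sec:mix} and \ref{sec:proofFEP} extend it to the mixing time and to the FEP.

\subsection*{Notation and conventions}

\begin{itemize}
\item We write $\llbracket a,b\rrbracket=\{a,\dots,b\}$ and $\T_K=\Z/K\Z$. The ring has $K$ edges $(k,k+1)$, so that $\T_2$ has two parallel edges. We always take $K\geq2$, since no configuration on one site is transient.
\item The discrete Laplacian is $\Delta f(k)=f(k+1)+f(k-1)-2f(k)$, and we set
\[
\lambda_K:=2\Big(1-\cos\frac{\pi}{K}\Big)=4\sin^2\frac{\pi}{2K},\qquad t_K^\star:=\frac{K^2\log K}{\pi^2}.
\]
\item As in \cite{EM}, $\xi(\cdot)$ denotes a process and $\xi$ its initial state.
\end{itemize}

\section{The SSEP with traps: model and results}
\label{sec:swt}

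\subsection{Definition}

A configuration is an element $\xi$ of $\Gamma_K:=\{\xi\in\Z^{\T_K}:\xi_k\leq1\text{ for all }k\}$. Site $k$ holds a \emph{particle} if $\xi_k=1$, is empty if $\xi_k=0$, and is a \emph{trap} of depth $|\xi_k|$ if $\xi_k<0$. The SWT is the Markov process with generator
\begin{equation}\label{eq:gen}
\gen f(\xi)=\sum_{k\in\T_K}\sum_{z=\pm1}\un_{\{\xi_k=1,\ \xi_{k+z}\leq0\}}\big\{f(\xi^{k,k+z})-f(\xi)\big\},
\end{equation}
where $\xi^{k,k+z}$ is obtained by subtracting $1$ from $\xi_k$ and adding $1$ to $\xi_{k+z}$. A particle that enters a trap thus disappears, together with one unit of depth. We write $\bP_\xi$ and $\E_\xi$ for the law and the expectation of the process started from $\xi$.

Let $|\xi^+|$ be the number of particles and $|\xi^-|$ the sum of the depths of the traps. The difference $S(\xi):=|\xi^+|-|\xi^-|$ is conserved. A configuration is \emph{critical} if $S(\xi)=0$, and \emph{transient} if $|\xi^+|\wedge|\xi^-|\geq1$.

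\subsection{Transience and mixing time}

For $t\geq0$ and $\varepsilon\in(0,1)$, define
\[
p_\xi(t):=\bP_\xi\big(\xi(t)\text{ is transient}\big),\qquad
p_K(t):=\sup_{\xi\in\Gamma_K}p_\xi(t),\qquad
\theta_K(\varepsilon):=\inf\{t\geq0:p_K(t)\leq\varepsilon\}.
\]

\begin{theorem}[Cutoff for the transience time]\label{thm:main}
For all $K\geq2$ and $t\geq0$,
\begin{equation}\label{eq:bounds}
1-\exp\Big(-\frac K2e^{-\lambda_Kt}\Big)\;\leq\;p_K(t)\;\leq\;2Ke^{-\lambda_Kt}.
\end{equation}
Consequently, for all $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:window}
\big|\theta_K(\varepsilon)-t_K^\star\big|\leq K^2\log\frac1{\varepsilon\wedge(1-\varepsilon)},
\end{equation}
and in particular $\theta_K(\varepsilon)/\theta_K(1/4)\to1$ as $K\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.2]{EM}, in which the right-hand side of \eqref{eq:window} is replaced by
\[
CK^2\Big(1+\log\frac{\log K}{\varepsilon\wedge(1-\varepsilon)}\Big).
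\]
Indeed $1+\log\log K>0$ for $K\geq2$, so one can take $C=1$. Since $\lambda_K\geq4/K^2$, the upper bound in \eqref{eq:bounds} also gives $p_K(tK^2\log K)\leq2K^{1-4t}$, which implies the uniform estimate \cite[Theorem 1.1]{EM}.

\begin{remark}[Order of the window]
The factor $K^2$ in \eqref{eq:window} is optimal. For $\varepsilon\leq1/16$, the bounds \eqref{eq:bounds} give $\lambda_K\theta_K(\varepsilon)\geq\log\frac K{4\varepsilon}$ and $\lambda_K\theta_K(1/2)\leq\log(4K)$. Therefore $\theta_K(\varepsilon)-\theta_K(1/2)\geq\frac{K^2}{\pi^2}\log\frac1{16\varepsilon}$.
\end{remark}

We turn to mixing. For $s\in\llbracket0,K\rrbracket$, let $\pi_{K,s}$ be the uniform law on the configurations with $s$ particles and no trap, which is invariant. With $d_{\textsc{tv}}$ the total variation distance, set
\[
d_K(t):=\sup_{\xi\in\Gamma_K:\,S(\xi)\geq0}d_{\textsc{tv}}\big(\bP_\xi(\xi(t)\in\cdot),\pi_{K,S(\xi)}\big),\qquad
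\tau_K(\varepsilon):=\inf\{t\geq0:d_K(t)\leq\varepsilon\}.
\]
The next result sharpens \cite[Theorem 1.3]{EM} in the same way.

\begin{theorem}[Cutoff for the mixing time]\label{thm:mix}
The bounds \eqref{eq:bounds} and \eqref{eq:window} hold with $d_K$ and $\tau_K$ in place of $p_K$ and $\theta_K$.
\end{theorem}

\section{The facilitated exclusion process: model and results}
\label{sec:fep}

In the FEP on $\{0,1\}^{\T_N}$, a particle jumps at rate $1$ to an empty neighbouring site, provided its other neighbouring site is occupied. A configuration $\eta$ is \emph{transient} if it has two adjacent particles and two adjacent empty sites, which requires $N\geq4$. Let $p_\eta(t)$ be the probability that the FEP started from $\eta$ is transient at time $t$, and set
\[
p_N^{\FEP}(t):=\max_{\eta}p_\eta(t),\qquad
\theta_N^{\FEP}(\varepsilon):=\inf\{t\geq0:p_N^{\FEP}(t)\leq\varepsilon\}.
\]
We obtain the following form of \cite[Theorem 2.2]{EM}.

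\begin{theorem}[Cutoff for the transience time of the FEP]\label{thm:fep}
For all $N\geq4$ and $\varepsilon\in(0,1)$,
\[
\big|\theta_N^{\FEP}(\varepsilon)-t_{N/2}^\star\big|\leq N^2\log\frac1{\varepsilon\wedge(1-\varepsilon)}.
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We fix $K$ and write $\lambda=\lambda_K$. Both bounds use the following form of Dynkin's formula. Let $Z(\cdot)$ be a Markov process with generator $L$ on a finite set, started from a fixed state, and let $F_t$ be a function on this set that depends smoothly on $t$. Then
\begin{equation}\label{eq:dynkin}
LF_t\leq\partial_tF_t\ \text{ for all }t\geq0\qquad\Longrightarrow\qquad
\E\big[F_0(Z(t))\big]\leq F_t(Z(0))\ \text{ for all }t\geq0.
\end{equation}
Indeed, the hypothesis makes the derivative of $r\mapsto\E[F_{t-r}(Z(r))]$ non-positive on $[0,t]$.

\subsection{A family of distances on the ring}

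Consider a random walk on $\T_K$ that jumps at rate $1$ in each direction. Let $u_t(k)$ be the probability that, started from $k$, it does not visit $0$ during $[0,t]$. Clearly $u_t(0)=0$, $u_t(-k)=u_t(k)$ and $u_0(k)=\un_{\{k\neq0\}}$.

\begin{lemma}\label{lem:u}
For all $t\geq0$,
\begin{enumerate}[i)]
\item $\partial_tu_t(k)=\Delta u_t(k)\leq0$ for $k\neq0$;
\item $u_t(k+l)\leq u_t(k)+u_t(l)$ for all $k,l\in\T_K$;
\item $u_t(k)\leq2e^{-\lambda t}$ for all $k\in\T_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality in i) is the backward Kolmogorov equation. The sign comes from the fact that $u_t(k)$ is non-increasing in $t$.

For ii), view $u_t$ as a function on $\llbracket0,K\rrbracket$ that vanishes at both ends. By i), its increments are non-increasing. If $k,l\in\llbracket0,K\rrbracket$ and $k+l\leq K$, this gives
\[
u_t(k+l)-u_t(k)\leq u_t(l)-u_t(0)=u_t(l).
\]
If $k+l>K$, we apply this case to $K-k$ and $K-l$, and use that $u_t$ is even on $\T_K$.

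For iii), let $\Delta_0$ be the Laplacian on $\llbracket1,K-1\rrbracket$ with zero boundary values. It is a symmetric matrix with eigenvectors $k\mapsto\sin(\pi jk/K)$ and eigenvalues $-2(1-\cos(\pi j/K))\leq-\lambda$, for $j\in\llbracket1,K-1\rrbracket$. Hence $\sum_lu_t(l)=\langle\un,e^{t\Delta_0}\un\rangle\leq Ke^{-\lambda t}$. It remains to average the inequality $u_t(k)\leq u_t(l)+u_t(k-l)$ over $l\in\T_K$.
\end{proof}

\subsection{Upper bound: pairing particles with traps}
\label{sec:upper}

\begin{proposition}\label{prop:upper}
For all $\xi\in\Gamma_K$ and $t\geq0$,
\[
p_\xi(t)\leq\E_\xi\big[\,|\xi^+(t)|\wedge|\xi^-(t)|\,\big]\leq2Ke^{-\lambda t}.
\]
\end{proposition}

\begin{proof}
We represent a trap of depth $d$ by $d$ immobile \emph{slots}, and we label all particles and slots. Each edge carries an independent Poisson clock of rate $1$. When a clock rings, two steps are performed.
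\begin{enumerate}
\item \emph{Move.} Every particle at an endpoint of the edge goes to the other endpoint. In particular, two neighbouring particles swap.
\item \emph{Removal.} If a particle now stands on a site with slots, it is removed, together with the slot of smallest label on that site.
\end{enumerate}
Without the labels, this is the process generated by \eqref{eq:gen}.

At time $0$, we form $|\xi^+|\wedge|\xi^-|$ disjoint \emph{pairs} in an arbitrary way, each made of a particle and a slot. At a removal, we update the pairs as follows:
\begin{quote}
\emph{The pairs that contain a removed object are dissolved. If there were two such pairs, their two surviving members form a new pair.}
\end{quote}
Initially, one of the two species is entirely paired. As long as this is so, a removal dissolves at least one pair, so it lowers the number of pairs by exactly one, as it does the size of each species. By induction, there are $|\xi^+(t)|\wedge|\xi^-(t)|$ pairs at time $t$.

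The labelled configuration and its pairs form a Markov process on a finite set, with generator $L$. Define
\begin{equation}\label{eq:F}
F_t:=\sum_{\text{pairs}}u_t(x-y),
\end{equation}
where $x$ is the position of the particle of the pair and $y$ that of its slot. Between rings, no particle stands on a slot, so $x\neq y$ in every pair. In particular, $F_0$ is the number of pairs.

\emph{A removal does not increase $F_t$.} If no new pair is formed, we only delete a non-negative term. Otherwise, let $z$ be the site of the removal. The removed particle was paired with a slot at some site $y$, and the removed slot with a particle at some site $x$. The terms $u_t(x-z)+u_t(z-y)$ are replaced by $u_t(x-y)$, which is no larger by Lemma \ref{lem:u} ii).

We can therefore bound $LF_t$ by the effect of the moves alone. Each particle crosses each of its two adjacent edges at rate $1$, wherever the other particles are. By Lemma \ref{lem:u} i),
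\[
LF_t\leq\sum_{\text{pairs}}\Delta u_t(x-y)=\partial_tF_t.
\]
By \eqref{eq:dynkin}, the expected number of pairs at time $t$ is at most the value of $F_t$ in the initial state. That value is a sum of at most $K$ terms, each bounded by $2e^{-\lambda t}$ by Lemma \ref{lem:u} iii).
\end{proof}

\subsection{Lower bound: a single deep trap}

\begin{proposition}\label{prop:lower}
Assume that $\xi_k=1$ for all $k\neq0$, and that $\xi_0\leq-(K-1)$. Then for all $t\geq0$,
\[
1-p_\xi(t)\leq\exp\Big(-\frac K2e^{-\lambda t}\Big).
\]
\end{proposition}

\begin{proof}
The trap at $0$ cannot be filled before the last particle is gone. Hence $1-p_\xi(t)$ is the probability that no particle is left at time $t$. For $k\in\llbracket0,K\rrbracket$, let
\[
v_t(k):=1-e^{-\lambda t}\sin\frac{\pi k}K\in[0,1].
\]
Then $v_t(0)=v_t(K)=1$, and $\partial_tv_t=\Delta v_t$ on $\llbracket1,K-1\rrbracket$. For each of the finitely many configurations $\sigma$ that can be reached from $\xi$, set
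\[
G_t(\sigma):=\prod_{k:\,\sigma_k=1}v_t(k).
\]
We write $G_t^{k}$ and $G_t^{k,k+1}$ for this product with the indicated factors omitted. We have
\[
\partial_tG_t(\sigma)=\sum_{k:\,\sigma_k=1}\ \sum_{z=\pm1}\big\{v_t(k+z)-v_t(k)\big\}\,G_t^k(\sigma).
\]
The quantity $\gen G_t(\sigma)$ is the same sum restricted to $\sigma_{k+z}\leq0$. Jumps into the trap are correctly counted, because $v_t(0)=1$. Grouping the other terms by edge, we obtain
\[
\partial_tG_t(\sigma)-\gen G_t(\sigma)=\sum_{k:\,\sigma_k=\sigma_{k+1}=1}\big\{v_t(k+1)-v_t(k)\big\}^2\,G_t^{k,k+1}(\sigma)\geq0.
\]
The function $G_0$ is non-negative, and equals $1$ when there is no particle. By \eqref{eq:dynkin},
\[
1-p_\xi(t)\leq\E_\xi\big[G_0(\xi(t))\big]\leq G_t(\xi)\leq\exp\Big(-e^{-\lambda t}\sum_{k=1}^{K-1}\sin\frac{\pi k}K\Big).
\]
The last sum is at least $\sum_{k=1}^{K-1}\sin^2(\pi k/K)=K/2$.
\end{proof}

\subsection{Conclusion}
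\label{sec:conclusion}

Propositions \ref{prop:upper} and \ref{prop:lower} prove \eqref{eq:bounds}. The upper bound gives $\lambda\theta_K(\varepsilon)\leq\log(2K/\varepsilon)$. By the lower bound, $p_K(t)\leq\varepsilon$ implies $\frac K2e^{-\lambda t}\leq\log\frac1{1-\varepsilon}\leq\frac1{1-\varepsilon}$. Writing $\alpha:=\varepsilon\wedge(1-\varepsilon)\leq1/2$, we get
\[
\Big|\theta_K(\varepsilon)-\frac{\log K}\lambda\Big|\leq\frac1\lambda\log\frac2\alpha.
\]
Since $x^{-2}\leq(\sin x)^{-2}\leq1+x^{-2}$ on $(0,\pi/2)$, we have $\frac{K^2}{\pi^2}\leq\frac1\lambda\leq\frac{K^2}{\pi^2}+\frac14\leq\frac{K^2}4$. Therefore
\[
\big|\theta_K(\varepsilon)-t_K^\star\big|\leq\frac{K^2}4\log\frac2\alpha+\frac{\log K}4\leq K^2\log\frac1\alpha.
\]
This is \eqref{eq:window}, and Theorem \ref{thm:main} is proved.\qed

\begin{remark}[Worst configuration]
In \cite[Remark 1]{EM}, the diffusive window is expected to follow from a stronger conjecture, namely that the single deep trap maximises $p_\xi(t)$. We neither use nor prove that conjecture.
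\end{remark}

\section{Proof of Theorem \ref{thm:mix}}
\label{sec:mix}

For a critical $\xi$, the law $\pi_{K,0}$ is carried by the empty configuration, and the distance to it at time $t$ equals $p_\xi(t)$. The lower bound on $d_K(t)$ is thus Proposition \ref{prop:lower} with $\xi_0=-(K-1)$.

\medskip

For the upper bound, fix $\xi$ with $s:=S(\xi)\geq0$, and draw $\zeta$ according to $\pi_{K,s}$. We repeat the proof of Proposition \ref{prop:upper}, conditionally on $\zeta$, with the particles of $\zeta$ as additional partners. There are $|\xi^-|+s=|\xi^+|$ slots and $\zeta$-particles in total, so we can pair them bijectively with the $\xi$-particles. We call a pair \emph{merged} if its two members are on the same site. A pair that contains a slot is never merged.

An edge is \emph{shared} if one of its endpoints carries a merged pair. At rate $1$, a shared edge performs the move step in both configurations at once. Any other edge performs it at rate $1$ in $\xi$ alone, and at rate $1$ in $\zeta$ alone. Removals take place in $\xi$ only, and the pairs are updated by the rule of Section \ref{sec:upper}, which keeps the pairing bijective. Whatever the state, every edge acts at rate $1$ on each configuration. Hence $\xi(\cdot)$ is a SWT and $\zeta(\cdot)$ is a stationary SSEP.

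Define $F_t$ by \eqref{eq:F}, where $y$ is now the position of the partner of the $\xi$-particle at $x$. As before, removals do not increase $F_t$. The contribution of a pair to the effect of the moves is as follows.
\begin{itemize}
\item The members of a merged pair move together. The contribution is $0=\partial_tu_t(0)$.
\item A pair that contains a slot contributes $\Delta u_t(x-y)=\partial_tu_t(x-y)$.
\item Otherwise, the pair consists of a $\xi$-particle at $x$ and a $\zeta$-particle at $y\neq x$. By exclusion, neither $x$ nor $y$ carries a merged pair. An edge joining $x$ and $y$ is thus not shared, and the two particles never move at the same time. The contribution is $2\Delta u_t(x-y)$, which is at most $\partial_tu_t(x-y)$ by Lemma \ref{lem:u} i).
\end{itemize}
So \eqref{eq:dynkin} applies. The function $F_0$ counts the pairs that are not merged, and its expectation at time $t$ is at most $2Ke^{-\lambda_Kt}$ by Lemma \ref{lem:u} iii). If all pairs are merged, no slot is left and the two configurations are equal. Consequently,
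\[
d_{\textsc{tv}}\big(\bP_\xi(\xi(t)\in\cdot),\pi_{K,s}\big)\leq\mathbb P\big(\xi(t)\neq\zeta(t)\big)\leq2Ke^{-\lambda_Kt}.
\]
Thus $d_K$ satisfies \eqref{eq:bounds}, and the computation of Section \ref{sec:conclusion} applies to $\tau_K$.\qed

\section{Proof of Theorem \ref{thm:fep}}
\label{sec:proofFEP}

Let $n:=\lfloor N/2\rfloor$. We show that $p_N^{\FEP}$ satisfies \eqref{eq:bounds} with $n$ in place of $K$, by means of the two mappings used in \cite{EM}. Let $\eta$ have $K$ particles and $P=N-K$ empty sites. We can assume that $K,P\geq2$, since otherwise $p_\eta\equiv0$.

\subsection{Mapping to the SWT}

Number the particles cyclically by $\T_K$, and let $1-\xi_k(t)$ be the number of empty sites between particles $k$ and $k+1$ at time $t$. Particle $k+1$ can jump to the right exactly when $\xi_k=1$ and $\xi_{k+1}\leq0$, and this jump turns $\xi$ into $\xi^{k,k+1}$. Particle $k$ can jump to the left exactly when $\xi_k=1$ and $\xi_{k-1}\leq0$, and this jump turns $\xi$ into $\xi^{k,k-1}$. Hence $\xi(\cdot)$ is a SWT on $\T_K$. Moreover, $\xi(t)$ is transient if and only if $\eta(t)$ is. By Proposition \ref{prop:upper},
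\begin{equation}\label{eq:fepK}
p_\eta(t)\leq2Ke^{-\lambda_Kt}.
\end{equation}
A block of $n$ consecutive particles is mapped to a configuration on $\T_n$ with $n-1$ particles and one trap of depth $N-n-1\geq n-1$. Proposition \ref{prop:lower} then gives the lower bound on $p_N^{\FEP}$.

\subsection{Mapping to the facilitated zero-range process}

Assume that $K>P$. Number the empty sites cyclically by $\T_P$, and let $\omega_y(t)$ be the number of particles between empty sites $y$ and $y+1$. In the process $\omega(\cdot)$, each site that holds at least two particles sends one at rate $1$ in each direction.

Choose $\omega'\leq\omega$ with exactly $P$ particles, and run both processes with the same clocks on the oriented edges. The order is preserved, because a particle leaves $y$ in $\omega$ alone only if $\omega'_y\leq1<\omega_y$, and never leaves $y$ in $\omega'$ alone. The process $\omega'(\cdot)$ encodes a FEP with $P$ particles on $\T_{2P}$.

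If $\eta(t)$ is transient, then $\omega(t)$ vanishes at some site, and so does $\omega'(t)$. As $\omega'(t)$ has $P$ particles on $P$ sites, another of its sites holds at least two particles. The smaller FEP is therefore transient as well, and \eqref{eq:fepK} applied to it gives $p_\eta(t)\leq2Pe^{-\lambda_Pt}$.

\medskip

In all cases, $p_\eta(t)\leq2Me^{-\lambda_Mt}$ with $M:=K\wedge P\leq n$. This bound is increasing in $M$, so $p_N^{\FEP}(t)\leq2ne^{-\lambda_nt}$. The computation of Section \ref{sec:conclusion} now yields
\[
\big|\theta_N^{\FEP}(\varepsilon)-t_n^\star\big|\leq\frac{N^2}4\log\frac1{\varepsilon\wedge(1-\varepsilon)}.
\]
Finally, $0\leq t_{N/2}^\star-t_n^\star\leq N^2/(4\pi^2)\leq\frac34N^2\log2$ by the mean value theorem, which proves Theorem \ref{thm:fep}.\qed

\end{document}
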